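\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Standing localized waves on the necklace graph \\ at all frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The focusing cubic nonlinear Schr\"odinger (NLS) equation is studied on the periodic necklace graph, for every link length and every frequency below the linear spectrum. We classify the positive single-hump standing waves that agree on the two halves of each ring. The two small-amplitude families of Pelinovsky and Schneider continue as unique analytic branches to all such frequencies. Each branch is accompanied by at most one mirror pair of off-center waves, so there are exactly two, four, or six waves, and we find their Morse indices. On the full graph, we prove that every positive wave of Morse index one, and hence every ground state of any mass, is symmetric about the midpoint of an edge. The proofs extend the nonlinear Dirichlet-to-Neumann map to complex data and show that a class of real and complex homoclinic orbits has exactly six members, counted with multiplicity.
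\end{abstract}

\section{Introduction}

A soliton of the NLS equation on the line can be centered anywhere. In a periodic medium only certain positions survive, and one wants to know how many there are, which of them can be stable, and which one carries the ground state. These questions are hard even for wide solitons, because the energy then depends on the position only through exponentially small terms \cite{JW}. Metric graphs with Kirchhoff conditions are a natural setting for them, see the review \cite{KNP}. On graphs with few edges, such as flower graphs, bifurcation diagrams can be obtained from period functions \cite{KMPX}. On a periodic graph, infinitely many edges have to be matched at once.

The basic periodic example is the necklace graph $\Gamma$, in which links of length $L$ alternate with rings made of two semicircles of length $\pi$. Pelinovsky and Schneider \cite{PS} used a two-dimensional discrete map to construct two families of small standing waves on $\Gamma$, one centered on a link and one centered on a ring. They conjectured that the first family is the ground state for small mass, and they expected both families to continue to all negative frequencies.

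Pankov \cite{Pankov} later constructed minimizers of the action on periodic graphs, and Dovetta \cite{Dovetta} proved that ground states exist for every mass. Berkolaiko, Marzuola, and Pelinovsky \cite{BMP} described the states of large mass that concentrate on a link or on one semicircle, and they noted that the existence theory leaves the symmetry of the ground state undetermined. Numerical ground states were computed in \cite{BDL}. Traveling pulses on $\Gamma$ were studied in \cite{LPS}, and pinned fronts for a piecewise linear reaction were classified in \cite{MOS}. To our knowledge, the number and position of standing waves on $\Gamma$ have so far been studied rigorously only in the limits of small and large amplitude. The present work treats all amplitudes.

We study the stationary NLS equation
\begin{equation}\label{statNLS}
-\phi''-2\phi^3=\Lambda\phi \quad \mbox{on } \Gamma, \qquad \Lambda=-\epsilon^2<0,
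\end{equation}
with continuity and Kirchhoff conditions at the vertices. A \emph{positive state} is a positive solution in $H^1(\Gamma)$. Its Morse index $n(\phi)$ is the number of negative eigenvalues of $-\partial_x^2-\Lambda-6\phi^2$. A \emph{ground state} minimizes the energy $\int_\Gamma(|\phi'|^2-|\phi|^4)$ at fixed mass $Q=\int_\Gamma|\phi|^2$. Ground states have negative energy \cite[Theorem 1.1]{Dovetta}, so up to a phase they are positive states with $\Lambda<0$ and $n(\phi)=1$. Minimizers of the action on the Nehari manifold are also positive states of index one.

A function is \emph{balanced} if it agrees on the two semicircles of every ring. This is the class used in \cite{PS}, and its members can be regarded as functions on $\R$. For a balanced state, $n_0(\phi)\le n(\phi)$ denotes the Morse index among balanced functions, and nondegeneracy refers to the same class. A balanced positive state is \emph{single-hump} if it has only one local maximum on $\R$. We call links edges of type $1$ and rings edges of type $2$, and we put
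$$
\ell_1=\epsilon L,\qquad \ell_2=\epsilon\pi .
$$
States are always counted up to translations by the period. Our first result is the following classification.

\begin{theorem}\label{thm-class}
Let $L>0$ and $\Lambda<0$. For $j=1,2$, exactly one single-hump state $\phi_j$ has its maximum at the midpoint of an edge of type $j$. It is even about this point and is real-analytic in $\Lambda\in(-\infty,0)$. No single-hump state has its maximum at a vertex. For each $j$, the single-hump states with maximum on an edge of type $j$ are described by exactly one of the following cases.
\begin{itemize}
\item[(i)] There is only $\phi_j$, and it is nondegenerate. Its index $n_0$ is $2$ if $j=1$, and $1$ if $j=2$.
\item[(ii)] There is only $\phi_j$, it is degenerate, and $n_0(\phi_j)=1$. The stable and unstable manifolds have a tangency of order exactly three along $\phi_j$.
\item[(iii)] There are $\phi_j$ and one mirror pair $\phi_j^\pm$ of off-center states, and all three are nondegenerate. If $j=1$, then $n_0(\phi_1)=1$ and $n_0(\phi_1^\pm)=2$. If $j=2$, then $n_0(\phi_2)=2$ and $n_0(\phi_2^\pm)=1$.
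\end{itemize}
Case (i) holds if $\ell_j\le1.47$, and case (iii) holds if $\ell_j\ge5$. Case (ii) occurs for a finite nonempty set of values of $\Lambda$.
\end{theorem}

The second result concerns the full graph and makes no assumption on symmetry or shape.

\begin{theorem}\label{thm-sym}
Let $L>0$ and $\Lambda<0$. Every positive state with $n(\phi)=1$, and in particular every ground state of any mass, is symmetric under the reflection of $\Gamma$ about the midpoint of an edge. It is either $\phi_1$, or $\phi_2$, or a state that is balanced on all rings but one and is symmetric about the midpoints of the semicircles of that ring. The last possibility requires $|\Lambda|>1/11$.
\end{theorem}

\begin{corollary}\label{cor-gs}
If $|\Lambda|\le\min\{1/11,\,2/L^2\}$, then $\phi_2$ is the only positive state of Morse index one. If $Q\le\min\{0.3,\,1.4/L\}$, then every ground state of mass $Q$ belongs to the ring-centered family $\phi_2$. If $|\Lambda|\ge25/\pi^2$, then $\phi_2$ is not a ground state.
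\end{corollary}

\begin{remark}
The small waves of \cite{PS} are close to a rescaled ${\rm sech}$ profile, so they are the states $\phi_1$ and $\phi_2$. Theorem \ref{thm-class} thus confirms the global continuation expected there, and shows that both families undergo symmetry-breaking bifurcations on the way. By Corollary \ref{cor-gs}, the ground state conjecture of \cite{PS} is false for every $L$.
\end{remark}

\begin{remark}
A positive state with $n(\phi)\ge2$ is linearly unstable in the time-dependent NLS equation, by the criterion of \cite{Grillakis}. Hence all off-center states $\phi_j^\pm$ are unstable. For $\phi_2^\pm$, the instability comes from perturbations that are not balanced.
\end{remark}

As in \cite{BMP}, we match Dirichlet-to-Neumann maps. The new point is that the Dirichlet problem on a half-line has, for every datum in the upper half-plane, a unique solution with positive imaginary part. This is a classical analogue of the Lee--Yang theorem for the $\phi^4$ model \cite{LY,SG}, which suggested it. Continuation of separatrices into the complex domain is the standard tool for exponentially small splitting \cite{GL}. Here it is used to compute a topological degree, so no small parameter is needed.

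The paper is organized as follows. Section 2 studies real monotone solutions on a half-line. Section 3 constructs the complex Dirichlet-to-Neumann map, and Section 4 uses it to count homoclinic orbits. Theorem \ref{thm-class} is proved in Section 5. Theorem \ref{thm-sym} and Corollary \ref{cor-gs} are proved in Section 6. Section 7 lists the questions that remain open.

\section{Monotone solutions on a half-line of $\Gamma$}

We rescale by $\phi(x)=\epsilon u(\epsilon x)$, so that the edges have lengths $\ell_1,\ell_2$ and the period is $\ell=\ell_1+\ell_2$. Balanced states solve
\begin{equation}\label{ode}
(wu')'=wf(u),\qquad f(u)=u-2u^3,\qquad x\in\R,
\end{equation}
where $w=1$ on links, $w=2$ on rings, and both $u$ and $p=wu'$ are continuous. The equation is invariant under reflection about the midpoint of any edge. We write
$$
F(u)=u^2-u^4,\qquad u_*=2^{-1/2},\qquad y=u^2-\tfrac12 .
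$$
The \emph{edge energy} $E=u'^2-F(u)$ is constant on each edge, and
\begin{equation}\label{energy}
(p^2)'=w^2\,(F(u))',\qquad E_{\rm link}-4E_{\rm ring}=3F(u)\quad\mbox{at each vertex.}
\end{equation}

The linearization at $u$ is $\cL=\cL_u=-w^{-1}\partial_xw\partial_x+1-6u^2$ in $L^2(w\,dx)$. A real solution is \emph{stable} on an interval if $\cL\ge0$ there with Dirichlet conditions. It is \emph{strictly stable} if $\cL>0$, and \emph{unstable} if it is not stable. A positive strict supersolution of $\cL$ gives strict stability. A positive strict subsolution that vanishes at the ends gives instability. Since $f$ is concave on $[0,\infty)$, two solutions satisfy
\begin{equation}\label{compare}
\cL_u(u-\tilde u)<0<\cL_{\tilde u}(u-\tilde u)\qquad\mbox{wherever } u>\tilde u\ge0 .
\end{equation}
Taking $\tilde u=u_*$, we see that $u$ is unstable on each bounded component of $\{u>u_*\}$. A nonconstant positive solution has its local maxima above $u_*$ and its local minima below $u_*$. Hence a balanced positive state with $n_0=1$ is single-hump.

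On an edge, a nonconstant positive solution can be written as
\begin{equation}\label{angle}
(y,u')=Y(\cos\theta,-\sin\theta),\qquad Y^2=E+\tfrac14,\qquad \theta'=2u .
\end{equation}
A \emph{hump} is a piece of such a solution whose only critical point is a maximum.

\begin{lemma}\label{lem-hump}
A hump with nonzero end slopes and with end values satisfying $u_1^2+u_2^2\le1$ is unstable.
\end{lemma}

\begin{proof}
The angle $\theta$ runs over $[-\theta_1,\theta_2]$, where $\theta_i\in(0,\pi)$ and $\theta_1+\theta_2\ge\pi$. A direct computation gives $\cL y=-2Y^2$ and $\cL u'=0$. Thus $Y\sin(\theta+\theta_1)=y\sin\theta_1-u'\cos\theta_1$ is a positive strict subsolution for $-\theta_1<\theta<\pi-\theta_1$, and it vanishes at both ends of this interval.
\end{proof}

The next lemma uses comparison functions in the spirit of \cite{Kwong}.

\begin{lemma}\label{lem-neumann}
Let $u$ be a positive solution on $[s,\infty)$ that decreases to zero and has $u'(s)=0$. Then $\cL$, with the Neumann condition at $s$, has one negative eigenvalue and no kernel. Moreover, $u$ is strictly stable on $\{u<b\}$ for some $b>u_*$.
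\end{lemma}

\begin{proof}
Put $Y=u(s)^2-\frac12$. By (\ref{energy}), $d(p^2)=-w^2d(y^2)$. Integrating from $\infty$ and from $s$, we find that the value of $p^2$ at $y=0$ lies in $[\frac14,1]$ and in $[Y^2,4Y^2]$. Therefore $\frac14\le Y\le1$ and
\begin{equation}\label{apriori}
\begin{array}{ll}
\max\{F,\;Y^2-4y^2\}\le p^2\le4F & \mbox{for } y\le0,\\[2pt]
\max\{Y^2-y^2,\;\frac14-4y^2\}\le p^2\le1-y^2 & \mbox{for } y\ge0 .
\end{array}
\end{equation}
Since $\cL u=-4u^3$, there is a negative eigenvalue. It suffices to find $b$ such that $\cL$ becomes positive definite when a Dirichlet condition is added at the point where $u=b$. Set
$$
\bar Y=\max\{Y,\tfrac12\},\quad \eta=\frac{8\bar Y-1}{20},\quad \eta_0=\frac{3\bar Y}{8},\quad \kappa=\frac{\eta_0-\eta}{\eta^2},\quad b^2=\tfrac12+\eta .
$$
Note that $\eta<Y$. Any $C^{1,1}$ function of $u$ satisfies the vertex and Neumann conditions.

On $\{u>b\}$ we use $\cL(u-b)=b(6u^2-1)-4u^3$. The function $4u^3/(6u^2-1)$ increases for $u>u_*$, and at $y=\bar Y$ its square equals
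$$
\frac12+\frac{\bar Y^2(8\bar Y+3)}{2(3\bar Y+1)^2}.
$$
This is less than $b^2$, because $8\bar Y^3-9\bar Y^2-2\bar Y+1<0$ on $[\frac12,1]$. So $u-b$ is a positive strict supersolution.

On $\{u<b\}$ we use the positive function $g=u\,(\eta_0-y-\kappa y_+^2)$. It satisfies
$$
\frac{\cL g}{2u^3}=\begin{cases}3u'^2/u^2-2\eta_0, & y<0,\\ (3+2\kappa+10\kappa y)\,u'^2/u^2-2\eta_0-2\kappa y^2, & 0<y<\eta.\end{cases}
$$
Recall that $u'^2\ge p^2/4$. For $y\le0$ we need $p^2\ge\bar Yu^2$. This follows from $p^2\ge F$ if $u^2\le1-\bar Y$. Otherwise $\bar Y=Y$, and $Y^2-4y^2-Yu^2$ is a concave function of $u^2$ that is nonnegative at $u^2=1-Y$ and at $u^2=\frac12$.

For $0\le y\le\eta$ we have $2\eta_0+2\kappa y^2\le0.7\bar Y+0.1$, so we need
\begin{equation}\label{need}
(3+2\kappa+10\kappa y)\,p^2>(2+4y)(0.7\bar Y+0.1).
\end{equation}
If $Y\le\frac12$, then $\eta=0.15$, $\kappa=\frac53$, and $p^2\ge0.16$. The left side is at least $0.48(2+4y)$, and the right side is $0.45(2+4y)$. If $Y\ge\frac12$, then $p^2\ge Y^2-\eta^2\ge7\eta^2$, so $2\kappa p^2\ge0.35(2-Y)$. The difference of the two sides of (\ref{need}) is then at least
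$$
3(Y^2-\eta^2)+0.35(2-Y)-(2+4\eta)(0.7Y+0.1)=1.4Y^2-1.65Y+0.5125,
$$
which has negative discriminant. So $g$ is a strict supersolution.
\end{proof}

The origin is a hyperbolic fixed point of the period map of (\ref{ode}), with positive multipliers $\mu<1<\mu^{-1}$. Its stable manifold $W^s$ consists of the solutions $U(x;z)$, $z\in\C$, that are asymptotic as $x\to+\infty$ to $z$ times the positive decaying Floquet solution. They are holomorphic in $z$ and satisfy $U(x+\ell;z)=U(x;\mu z)$. The unstable manifold $W^u$ is obtained by reflection. We write $\psi=\partial_zU$, so that $\cL\psi=0$ and, on each edge,
\begin{equation}\label{dE}
\partial_zE=2\,(U'\psi'-f(U)\psi).
\end{equation}

For $z>0$, follow $U$ from $+\infty$ to the left. We have $p^2\ge F$ until $U$ passes $u_*$, and $p'=wf<0$ afterwards. So $U$ has a last critical point $s(z)$, and Lemma \ref{lem-neumann} applies there. By Sturm's theory, $\psi'(s)>0$ and $\psi$ has at most one zero in $[s,\infty)$. If $\psi(x)\le0$ at some $x\ge s$, then $\psi'(x)>0$ and $U(x)>u_*$. By (\ref{dE}),
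\begin{equation}\label{second}
x\ge s(z),\quad \psi(x)<0\qquad\Longrightarrow\qquad \partial_zE<0\ \mbox{ at } x,
\end{equation}
and at a vertex this holds for both adjacent edges. Also $ds/dz=\psi'(s)/|f(U(s))|>0$, with one-sided derivatives at the vertices. Since $s(\mu z)=s(z)-\ell$, the map $s$ is an increasing bijection from $(0,\infty)$ to $\R$. We denote its inverse by $z_N$.

Let $A_+(s)=U(s;z_N(s))$, and let $A_-(s)$ be the corresponding amplitude for $(-\infty,s]$. Single-hump states with maximum at $s$ correspond to zeros of the periodic function
$$
d(s)=A_+(s)-A_-(s).
$$
This function is odd about each midpoint and analytic inside each edge. This gives the existence and uniqueness of $\phi_1$ and $\phi_2$. They are analytic in $\Lambda$ by Lemma \ref{lem-neumann} and the implicit function theorem for even functions.

\begin{lemma}\label{lem-index}
A single-hump state is nondegenerate with $n_0=1$ if $d'(s)>0$. It is degenerate with $n_0=1$ if $d'(s)=0$. It is nondegenerate with $n_0=2$ if $d'(s)<0$.
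\end{lemma}

\begin{proof}
Let $\psi_\pm$ be the solutions of $\cL\psi=0$ that decay at $\pm\infty$. At $s$, we have
$$
d'=w|f|\left(\frac{\psi_+}{w\psi_+'}-\frac{\psi_-}{w\psi_-'}\right).
$$
So $-d'/(w|f|)$ is the sum of the diagonal values of the two Neumann Green functions. The two Neumann problems together have two negative eigenvalues and no kernel, and $\cL$ is obtained from them by the single constraint of continuity at $s$. Such a constraint removes one negative eigenvalue exactly when this sum is nonpositive. It creates a kernel exactly when the sum is zero.
\end{proof}

\section{Dirichlet-to-Neumann map for complex data}

We now allow complex solutions $u=\alpha+i\beta$ of the holomorphic equation (\ref{ode}). Define
$$
H_u=-w^{-1}\partial_xw\partial_x+1-6\alpha^2+2\beta^2 .
$$
The imaginary and real parts of (\ref{ode}) read
\begin{equation}\label{parts}
H_u\beta=0,\qquad (H_u+4|u|^2)\alpha=0 .
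\end{equation}
A solution $u\in H^1(x,\infty)$ is \emph{admissible} if $\beta\ge0$ and $H_u\ge0$ on $H_0^1(x,\infty)$. Thus a real solution is admissible when it is stable. A nonreal solution is admissible when $\beta>0$ on $(x,\infty)$. The restriction of an admissible solution to a smaller half-line is admissible. Let $\C_+$ be the open upper half-plane.

\begin{proposition}\label{prop-LY}
For every $x\in\R$ and $a\in\overline{\C_+}$, there is a unique admissible solution $u=U(\cdot;z)$ with $u(x)=a$. It has the following properties.
\begin{itemize}
\item[(a)] The parameter $z$ and the flux $N_+(x,a)=-wu'(x)$ are continuous in $(x,a)$.
\item[(b)] The function $\alpha$ has the sign of $\re a$.
\item[(c)] If $u$ is not real, then $\psi(x)\neq0$. In particular, $u$ is holomorphic in $a\in\C_+$.
\item[(d)] For $r>0$, the norm of $u$ in $H^1(x+r,\infty)$ is bounded independently of $x$ and $a$.
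\end{itemize}
\end{proposition}

\begin{proof}
Let $h=u_1-u_2$ be the difference of two admissible solutions with the same datum. We test its equation with $\bar h$ and take the real part:
$$
\tfrac12\langle(H_{u_1}+H_{u_2})h,h\rangle+\int w\,|u_1-\bar u_2|^2|h|^2=0 .
$$
Since $|u_1-\bar u_2|\ge|h|$, we get $h=0$. Property (b) follows from (\ref{parts}) and the maximum principle. If $\psi(x)=0$, then
$$
0=\re\langle\cL\psi,\psi\rangle=\langle H_u\psi,\psi\rangle+4\int w\beta^2|\psi|^2,
$$
which proves (c).

Let $\chi$ be a cutoff that vanishes at $x$ and equals one beyond $x+r$. We test the equation with $\chi^2\bar u$ and subtract $\frac12\langle H_u\chi u,\chi u\rangle\ge0$ from the real part. This gives
\begin{equation}\label{cacc}
\int w\left(\tfrac12|(\chi u)'|^2+\tfrac12\chi^2|u|^2+\chi^2|u|^4\right)\le\int w\chi'^2|u|^2 .
\end{equation}
Taking $\chi=\chi_0^2$ and using the Cauchy--Schwarz inequality yields (d). Inequality (\ref{cacc}) also gives $\|u\|^2_{H^1(n+1,\infty)}\le C\|u\|^2_{L^2(n,n+1)}$ for $n\geq x$, and hence uniform exponential decay. The same computation with $u-a(1-\chi)$ in place of $\chi u$ bounds $u$ in $H^1(x,\infty)$ for bounded $a$. So admissible solutions with bounded data form a compact set.

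The set of $a\in\C_+$ for which a solution exists contains all small $a$, and it is closed by compactness. It is also open. Indeed, $\beta(x)>0$ implies $H_u>0$, this persists for nearby $z$ and keeps $\beta$ positive, and $z\mapsto U(x;z)$ is open by (c). Hence the set is all of $\C_+$. Real data are reached by taking limits, and (a) follows from compactness and uniqueness.
\end{proof}

A real admissible solution with $a>0$ will be called \emph{principal} on $[x,\infty)$.

\begin{lemma}\label{lem-principal}
There is a continuous increasing function $z_D(x)$ such that the principal solutions are the $U(\cdot;z)$ with $0<z\le z_D(x)$. On this range, $a=U(x;z)$ increases from $0$ to a value $a_+(x)$, and $N_+/a$ decreases strictly. At $z=z_D(x)$,
\begin{equation}\label{fold}
\psi(x)=0,\qquad \psi'(x)>0,\qquad \partial_z^2U(x)<0 .
\end{equation}
If $\bar u\in H^1(x,\infty)$ is positive and $(w\bar u')'\le wf(\bar u)$, then $\bar u(x)\le a_+(x)$, and the principal solution with datum $\bar u(x)$ lies below $\bar u$.
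\end{lemma}

\begin{proof}
For small $z>0$, the solution $U$ is strictly stable on $(x,\infty)$. For large $z$ it is unstable, because a bounded component of $\{U>u_*\}$ lies in $(x,\infty)$. Let $z_D$ be the first value at which strict stability fails. For $z\le z_D$ we have $\psi>0$ on $(x,\infty)$, and
\begin{equation}\label{wronsk}
w(U\psi'-U'\psi)(x)=4\int_x^\infty wU^3\psi>0 .
\end{equation}
This gives the monotonicity of $N_+/a$. At $z_D$, testing $\cL\,\partial_z^2U=12U\psi^2$ with $\psi$ gives $w\psi'\partial_z^2U=-12\int_x^\infty wU\psi^3$ at $x$. This proves (\ref{fold}), and with it the continuity and monotonicity of $z_D$.

Let $u$ be principal with $u(x)\le\bar u(x)$. As in (\ref{compare}), $u-\bar u$ is a strict subsolution of $\cL_u$ wherever it is positive. Stability of $u$ therefore forces $u\le\bar u$. Now suppose $\bar u(x)>a_+$, and take $u=U(\cdot;z_D)$. Then $\cL_u(\bar u-u)\ge0$, and testing with $\psi$ gives $-w\psi'(\bar u-u)\ge0$ at $x$, which is false. So $\bar u(x)\le a_+$. In particular, there are no principal solutions with $a>a_+$.
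\end{proof}

We record two consequences. Comparing $z_N(x)$ with $z_D(x)$, we obtain
\begin{equation}\label{signs}
\operatorname{sign}\psi(x;z_N(x))=-\operatorname{sign}N_+(x,a_+(x)).
\end{equation}
Next, a principal solution has $N_+\ge0$ exactly when $z\le z_N(x)$. If $N_+\le0$, then $U(x)\ge A_+(x)>u_*$. By (\ref{dE}) and (\ref{wronsk}),
\begin{equation}\label{past}
U \mbox{ principal on } [x,\infty),\quad U'(x)>0\qquad\Longrightarrow\qquad\partial_zE>0\ \mbox{ at } x .
\end{equation}

\begin{lemma}\label{lem-small}
Let $u$ be admissible on $[x,\infty)$. Suppose that it is nonzero and purely imaginary, or that it is positive and decreasing with $u^2\le\frac16$. Let a dot denote the derivative in $\rho=u(x)^2$. Then at $x$ the link energy $p^2-F$ has positive derivative, and the ring energy $\frac14p^2-F$ has negative derivative.
\end{lemma}

\begin{proof}
In both cases $1-6u^2\ge0$, so $|u|$, $|f(u)|$, and $|\dot u|$ decrease to zero. Hence $\dot F=2f(u)\dot u$ is positive and decreasing. By (\ref{energy}), the derivative of $p^2$ at $x$ is $-\int_x^\infty w^2(\dot F)'$. This lies strictly between $\dot F(x)$ and $4\dot F(x)$.
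\end{proof}

\section{Counting of homoclinic orbits}

Let $N_-(x,a)=wu'(x)$ be the flux of the admissible solution on $(-\infty,x]$, and define $a_-(x)$ in the same way. If $c$ is a midpoint, then $N_-(x,a)=N_+(2c-x,a)$. For real $a>0$ we have $\im N_\pm\le0$, with equality exactly when $a\le a_\pm(x)$. We study the continuous function
$$
D(x,a)=N_+(x,a)+\overline{N_-(x,a)}
$$
on the closure of the annulus
$$
\Omega=\{(x,a):\ x\in\R/\ell\Z,\ a>a_+(x)\}.
$$
At a zero of $D$, the right admissible solution and the conjugate of the left one join to a homoclinic solution. At a zero in $\Omega$ this solution is complex, and its imaginary part changes sign once. Since $D(2c-x,a)=\overline{D(x,a)}$, the function $D$ is real at $x=c$. There, the edge energy $E_+$ of the right solution satisfies
\begin{equation}\label{imE}
\im E_+=w^{-2}D\,\im N_+ .
\end{equation}
Put $\sigma_1=1$ and $\sigma_2=-1$.

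\begin{lemma}\label{lem-top}
For all large $R$, the function $D(\cdot,R)$ has no zeros, and its argument changes by $-6\pi$ over a period. At the midpoint $c$ of an edge of type $j$, we have $\sigma_jD(c,R)<0$.
\end{lemma}

\begin{proof}
Let $I=[v,v']$ be an edge of type $j$, and put $\kappa_1=3$, $\kappa_2=-\frac34$. For $x\in I$, let $E_\pm$ be the energies on $I$ of the two admissible solutions with datum $R$. Then
$$
D\,(N_+-\overline{N_-})=w^2\kappa_jB,\qquad B:=(E_+-\overline{E_-})/\kappa_j .
$$
The factor $N_+-\overline{N_-}$ stays in the lower half-plane, and $B(2c-x)=-\overline{B(x)}$. So it suffices to show that $B\ne0$ on $[c,v']$ and that $\arg B$ changes there by $-3\pi/2$, up to a small error.

Let $u$ be the right solution and $r=u(v')^2$. By Proposition \ref{prop-LY}(b), $0\le\arg r<\pi$, and $r$ is nonreal for $x<v'$. We have $E_+=e(r)$, where $e$ is holomorphic off the positive axis and real on the negative axis. By (\ref{energy}) and Proposition \ref{prop-LY}(d),
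$$
e(r)=\kappa_j(r-r^2)+O(1).
$$
By Lemma \ref{lem-small}, $e'/\kappa_j>0$ on the negative axis. Also, $E_-=O(1)$ uniformly for $x\in[c,v']$.

Fix a large $K$. If $|r|\le K$, then the Cauchy data of $u$ at $v'$ are bounded, and so $u$ is bounded near $v'$. Hence there is $\delta>0$ such that $|r|>K$ for $x\in[v'-\delta,v']$ and large $R$. On this interval $B/(-r^2)$ is close to $1$.

We claim that, for $x\in[v,v'-\delta]$, the number $r$ approaches a compact subset of the negative axis as $R\to\infty$. Take any sequence of such $x$ and $R\to\infty$. The energies are bounded, so a subsequence of the solutions converges locally on $(x,\infty)$, where $x$ now denotes the limit point. The function $q=1/u$ satisfies $q'^2=-1+q^2+Eq^4$ and $q''=q+2Eq^3$. In the limit, $q(x)=0$ and $q'(x)=-i$. Therefore
$$
u(x+t)=i/\sinh t+O(t^3),\qquad \alpha(x+t)=O(t^3).
$$
By (\ref{parts}), $4\int w\chi^2|u|^2\alpha^2\le\int w\chi'^2\alpha^2$ for cutoffs $\chi$ that vanish near $x$. Letting $\chi\to1$ gives $\alpha=0$, which proves the claim.

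It follows that $\im E_+/\kappa_j>0$ on $[v,v'-\delta]$ for large $R$. By reflection, $\im E_-/\kappa_j>0$ on $[v+\delta,v']$. Hence $0<\arg B<\pi$ on $[c,v'-\delta]$, and $\arg B=\pi/2$ at $c$. At $v'-\delta$, the number $r$ is nearly negative, so $\arg B$ is close to $\pi$. On $[v'-\delta,v']$, the argument of $B$ therefore stays close to $2\arg r-\pi$, which equals $-\pi$ at $v'$. This gives the change $-3\pi/2$. The sign of $D(c,R)$ follows from (\ref{imE}).
\end{proof}

Let $k(s)$ be the order of a zero $s$ of $d$, and let $m$ be the local degree of a zero of $D$ in $\Omega$.

\begin{proposition}\label{prop-count}
The zeros of $d$ in a period and the zeros of $D$ in $\Omega$ are finite in number. All $m$ are positive, and
\begin{equation}\label{six}
\sum_{d(s)=0}k(s)\;+\;2\sum_{D=0\ {\rm in}\ \Omega}m\;=\;6 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Local coordinates.} Lift $x$ to $\R$, and let $z(x,a)$ be the parameter of the right admissible solution. This map is continuous on $\overline\Omega$. It is injective, because $x$ is the largest zero of $\im U$, or of $\psi$ when $U$ is real. In $\Omega$ we have $\im z>0$ and $\psi\,dz=da-U'dx$ with $\im U'>0$. So $z$ is an orientation-preserving local coordinate. On the boundary $a=a_+(x)$, it equals the increasing function $z_D(x)$. If $z\in\C_+$ is close to $z_D(x)$, then $\im U/\im z$ is close to $\psi$ and has its largest zero near $x$. Thus $z$ also identifies a neighborhood of a boundary point with a half-disc in $\overline{\C_+}$.

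Suppose that, near a homoclinic solution and for $x$ near $x_0$, the manifold $W^u$ is given by an equation $\mathcal F(x,u,p)=0$, holomorphic in $(u,p)$ with nonzero differential. Since $W^u$ is invariant under the flow,
\begin{equation}\label{Theta}
\mathcal F(x,U,wU')=(1+o(1))\,\Theta(z)\qquad\mbox{as } x\to x_0,
\end{equation}
where $\Theta$ is holomorphic. The order of $\Theta$ is the order of contact of $W^s$ and $W^u$.

\emph{Interior zeros.} At a zero in $\Omega$, the left solution is also nonreal. By Proposition \ref{prop-LY}(c), $W^u$ is locally a graph over $u$, and $D$ itself has the form (\ref{Theta}). So either the zero is isolated and $m\ge1$, or $D$ vanishes near it. In the second case $D$ would vanish on the connected set $\Omega$, contrary to Lemma \ref{lem-top}.

\emph{Boundary zeros.} On the boundary $\im D\ge0$, so away from the zeros we take $\arg D\in[0,\pi]$. A boundary zero is a positive state that is stable on both sides of the largest zero $x_0$ of $\psi$. These are exactly the states with $n_0=1$, each counted once. We bypass such a zero along a small clockwise semicircle in the $z$-plane. Along the semicircle, $\arg D$ changes by the difference of its end values in $[0,\pi]$ minus $2\pi\nu$, where $\nu$ is an integer.

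Let $s$ be the maximum point of the state. Put $\varsigma=1$ if $d$ changes sign from negative to positive at $s$, put $\varsigma=-1$ for the opposite change, and put $\varsigma=0$ otherwise. We claim that
\begin{equation}\label{nu}
2\nu=k+\varsigma .
\end{equation}

If the state is nondegenerate, then $k=\varsigma=1$, and the left solution is strictly stable. Again $D$ has the form (\ref{Theta}), now with $\Theta'=-w\psi'(x_0)<0$. So $D$ is real on the boundary and passes from positive to negative values, while its argument changes by $-\pi$ along the semicircle. Thus $\nu=1$.

If the state is degenerate, then the left solution is at its fold (\ref{fold}) as well. So $W^u$ is locally a graph $u=\mathcal R(x,p)$, with $\mathcal R_p=0$ and $\mathcal R_{pp}<0$ at the given point. By the Weierstrass preparation theorem, for real $a$,
$$
\mathcal F:=a-\mathcal R(x,p)=\kappa\,(p-p_1)(p-p_2),\qquad p_1=\overline{N_-(x,a)},
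$$
where $\kappa$ is close to a positive constant. Either $p_2=\bar p_1$ with $\im p_1>0$, or the roots are real and $p_1\ge p_2$. We evaluate at $p=-N_+$ and obtain
$$
\mathcal F=-\kappa\,D\,(p-p_2),\qquad \im(p-p_2)>0\ \mbox{ in }\Omega .
$$
In particular $\Theta\not\equiv0$, since otherwise $D$ would vanish on an open set.

Near the maximum point $s$, the manifold $W^u$ is also a graph over $p$, and the corresponding defining function equals $d$ at the maxima of the solutions $U$. At both places, the differential of the defining function is the Wronskian with $\psi_-$ divided by $w\psi_-'$, and $\psi_-'<0$. Hence $\Theta(z)$ and $d(s(z))$ have the same sign and the same order $k$.

On the boundary $p$ is real. With both arguments in $[0,\pi]$, the sum $\arg D+\arg(p-p_2)$ equals $0$ if $p_2<p<p_1$, that is, if $\mathcal F<0$. It equals $\pi$ if $\mathcal F>0$. The change of $\arg\mathcal F$ along the semicircle is therefore $\pi\varsigma-2\pi\nu$. By (\ref{Theta}) it equals $-k\pi$, which proves (\ref{nu}).

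\emph{Summation.} The zeros of $D$ in $\overline\Omega$ are isolated and bounded, hence finite in number. The degree formula and Lemma \ref{lem-top} give $\sum m+\sum\nu=3$. The remaining zeros of $d$ have $n_0=2$, so by Lemma \ref{lem-index} they have $k=1$ and $\varsigma=-1$. No two of them are consecutive, so they are finite in number, and they contribute nothing to $\sum(k+\varsigma)$. Since $\sum\varsigma=0$ over a period, we get $2\sum\nu=\sum k$.
\end{proof}

\section{Classification of the single-hump states on $\Gamma$}

Fix an edge $I=[v,v']$ of type $j$ with midpoint $c$, and let $i$ be the other type. We say that type $j$ is \emph{short} if $D$ has a zero in $\Omega$ with $x=c$, and \emph{long} otherwise. We shall see that short corresponds to case (i) of Theorem \ref{thm-class}, and long to cases (ii) and (iii).

Write $G_j=\sigma_jE$ for the signed energy on an edge of type $j$. For $t\ge0$, let $G_j(t)$ be its value on $I$ for the solution $U(\cdot;z)$ with $s(z)=v'-t$. Thus $t$ decreases as $z$ increases, and $G_j(\infty)=0$. On the next edge, the same solution has parameter $t+\ell_i$. By (\ref{energy}),
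\begin{equation}\label{vertex}
G_1+4G_2=3F(u)\quad\mbox{at each vertex},\qquad G_j(0)=-G_i(\ell_i).
\end{equation}
At a maximum $E=-F$, and $-F$ increases for $u>u_*$. Hence
\begin{equation}\label{dG}
\operatorname{sign}d(v'-t)=\sigma_j\operatorname{sign}\big(G_j(t)-G_j(\ell_j-t)\big),\qquad 0\le t\le\ell_j .
\end{equation}
Put $\tau_j=\sigma_j\psi(c;z_N(c))$. By (\ref{dE}), $\tau_j$ has the sign of $\partial_zG_j$ at $t=\ell_j/2$. It also has the sign of $\sigma_jd'(c)$.

Let $\mathsf G(\rho)$ be the value of $G_j$ on $I$ for the admissible solution on $[c,\infty)$ with $u(c)^2=\rho$. By Proposition \ref{prop-LY} and the symmetry $u\mapsto-\bar u$, this function is bounded and holomorphic off the cut $[\rho_D,\infty)$, where $\rho_D=a_+(c)^2$. It is continuous up to the cut, and $\mathsf G(0)=0$. Cauchy's formula for $\mathsf G(\rho)/\rho$ gives
\begin{equation}\label{cauchy}
\mathsf G(\rho)=\frac1\pi\int_{\rho_D}^\infty\left(\frac1{r-\rho}-\frac1r\right)h(r)\,dr,\qquad h(r)=\im\mathsf G(r+i0).
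\end{equation}
By (\ref{imE}), $h(r)$ has the sign of $-\sigma_jD(c,\sqrt r)$. By Lemma \ref{lem-top}, it is positive for large $r$.

\begin{lemma}\label{lem-long}
Suppose that type $j$ is long. Then:
\begin{itemize}
\item[(a)] $\tau_j\ge0$, and $G_j(t)$ is positive and strictly decreasing for $t\ge\ell_j/2$;
\item[(b)] for the principal solutions on $[v,\infty)$, the value of $G_i$ on the edge to the left of $v$ is a strictly concave function of $u(v)^2$;
\item[(c)] $G_j(0)<G_j(\ell_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Here $h>0$ on the whole cut. So $\mathsf G$ maps $\C_+$ into itself, and $\mathsf G'>0$ on $(-\infty,\rho_D)$. At $z=z_D(c)$, formula (\ref{dE}) reads $\partial_zE=-2N_+\psi'/w$. Hence $\sigma_jN_+(c,a_+)\le0$, and $\tau_j\ge0$ by (\ref{signs}). If $j=1$, this means that all solutions with $t\ge\ell_1/2$ are principal on $[c,\infty)$. If $j=2$, those that are not principal have $\partial_zG_2>0$ by (\ref{second}). This proves (a).

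For admissible solutions on $[v,\infty)$, the map $u(v)^2\mapsto u(c)^2$ sends $\C_+$ into itself. So $G_j$, as a function of $u(v)^2$, sends $\C_+$ into itself and is real on $(-\infty,a_+(v)^2)$. By the Nevanlinna representation it is convex on that interval. Since $F$ is strictly concave in $u^2$, (b) follows from (\ref{vertex}).

Now follow $G_i$ on the edge to the left of $v$ as $z$ increases from $0$ to $z_N(v)$. It starts at $0$ and is strictly concave in $u(v)^2$ as long as the solution is principal on $[v,\infty)$. If $j=1$, this covers the whole range, by (a) and (\ref{second}). If $j=2$, then $G_1$ decreases on the remaining range, by (\ref{second}). The final value is $G_i(0)=-G_j(\ell_j)<0$. Hence $G_i(t)>G_i(0)$ for all $t>0$. Taking $t=\ell_i$ and using (\ref{vertex}) gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
The order $k(c)$ is odd. Suppose that type $j$ is long. If $\tau_j=0$, then $k(c)\ge3$. If $\tau_j>0$, then $G_j(t)-G_j(\ell_j-t)$ is positive for $t$ slightly below $\ell_j/2$ and negative at $t=0$. By (\ref{dG}), $d$ then has a mirror pair of zeros inside $I$. If type $j$ is short, then there is a zero of $D$ with $x=c$.

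So in every case the open edge $I$ contributes at least $3$ to the left side of (\ref{six}). There are two types, so each contributes exactly $3$, and there are no other zeros. In particular, $d$ does not vanish at a vertex. For each $j$, exactly one of three cases holds:
\begin{itemize}
\item type $j$ is short, $c$ is the only zero of $d$ in $I$ and is simple, and $D$ has one zero with $x=c$, of degree $m=1$;
\item type $j$ is long, $\tau_j=0$, and $c$ is the only zero of $d$ in $I$, with $k(c)=3$;
\item type $j$ is long, $\tau_j>0$, and $d$ has exactly three zeros in $I$, all simple.
\end{itemize}
In the first case, the odd degree and the reflection symmetry force $D(c,\cdot)$ to change sign at its zero. By Lemma \ref{lem-top}, $\sigma_jD(c,a)>0$ for $a$ just above $a_+(c)$. Hence $\sigma_jN_+(c,a_+)\ge0$, and (\ref{signs}) gives $\tau_j\le0$. Since $k(c)=1$, we have $\tau_j<0$. Lemma \ref{lem-index} now turns the three cases into (i)--(iii).

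It remains to locate the cases. Let $u$ be the rescaled state $\phi_j$, centered at $c$. Suppose first that $\tau_j\le0$. By Lemma \ref{lem-small}, $u(v')^2>\frac16$. We have $\theta'\ge\sqrt2$ above $u_*$ by (\ref{angle}), and $u'^2\ge F/4$ below $u_*$ by (\ref{apriori}). Therefore
$$
\frac{\ell_j}2\le\frac{\pi}{2\sqrt2}+2\left(\operatorname{arcosh}\sqrt6-\operatorname{arcosh}\sqrt2\right)<2.5 .
$$
So case (iii) holds for $\ell_j\ge5$.

Suppose next that type $j$ is long. Let $\tilde u\le u$ be the principal solution on $[v,\infty)$ with datum $u(v)$. By Lemma \ref{lem-long}(a), its value of $G_j$ on $I$ is at most that of $u$. By (\ref{vertex}), its value of $G_i$ to the left of $v$ is at least that of $u$. The translate $u(\cdot+\ell)$ is smaller than $u$ on $[v,\infty)$, so it is principal by (\ref{compare}). By evenness, it has the same value of $G_i$ to the left of $v$ as $u$. Lemma \ref{lem-long}(b) now shows that $\partial_zG_i>0$ at this translate.

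Translating back, we find for $u$ that $\partial_zG_i>0$ to the right of $v'$ and $\partial_zG_j\ge0$ to the left of $v'$. By (\ref{vertex}), $f(u)\psi>0$ at $v'$. Since $\partial_zG_1\ge0$, (\ref{second}) excludes $\psi(v')<0$. Hence $u(v')<u_*$. Using (\ref{angle}), the bound $Y\le1$, and Jensen's inequality, we get
$$
\ell_j>\int_0^{\pi/2}\frac{d\theta}{\sqrt{\frac12+\cos\theta}}\ge\frac\pi2\left(\frac12+\frac2\pi\right)^{-1/2}>1.47 .
$$
So case (i) holds for $\ell_j\le1.47$. Finally, $\tau_j$ is analytic in $\epsilon$, negative for small $\epsilon$, and positive for large $\epsilon$. Its zero set is therefore finite and nonempty.
\end{proof}

The count also determines the shape of the functions $G_j$.

\begin{lemma}\label{lem-shape}
If type $j$ is short, then on $[\ell_j/2,\infty)$ the function $G_j(t)$ first increases strictly and then decreases strictly. Moreover,
\begin{equation}\label{reflect}
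G_j(t)<G_j(\ell_j-t),\qquad 0\le t<\ell_j/2 .
\end{equation}
\end{lemma}

\begin{proof}
Inequality (\ref{reflect}) follows from $\tau_j<0$ and (\ref{dG}), since $d$ has no zero in $(c,v']$. The function $h$ in (\ref{cauchy}) is negative on an interval $(\rho_D,r_0)$ and positive beyond $r_0$. Hence
$$
(r_0-\rho)^2\,\mathsf G'(\rho)=\frac1\pi\int_{\rho_D}^\infty\left(\frac{r_0-\rho}{r-\rho}\right)^2h(r)\,dr
$$
is strictly decreasing for $\rho<\rho_D$. It is positive for small $\rho>0$ by Lemma \ref{lem-small}. So $\partial_zG_j$ changes sign at most once among the principal solutions on $[c,\infty)$, and only from positive to negative. If $j=2$, these include all solutions with $t\ge\ell_2/2$, because $\tau_2<0$. If $j=1$, the remaining ones have $\partial_zG_1<0$ by (\ref{second}). Since $\tau_j<0$, the sign change does occur.
\end{proof}

\section{Symmetry of the ground states on $\Gamma$}

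\begin{proof}[Proof of Theorem \ref{thm-sym}]
Let $u$ be a rescaled positive state on $\Gamma$ with Morse index one.

\emph{Step 1: reduction to one ring.} Suppose that $u$ is balanced. Then $n_0=1$, and $u$ is stable on every semicircle, since otherwise there would be a second negative direction, odd under the exchange of the two semicircles. By Theorem \ref{thm-class}, we only have to exclude $\phi_2^\pm$.

Suppose that $u$ is not balanced. By (\ref{compare}), on each interval where the two semicircles of a ring carry different values, the larger one is unstable. So there is only one such interval in $\Gamma$. Thus $u$ is balanced except on one ring, where its two arcs satisfy $u^+>u^-$. The arc $u^+$ is unstable with Dirichlet index one, and $u^-$ is strictly stable. The two tails outside the ring are stable, hence principal.

In either case, let $[v,v']$ be the distinguished ring. For $\phi_2^\pm$ it is the ring that contains the maximum, and $u^+=u^-$. After a reflection, $u_1:=u(v)\le u_2:=u(v')$. Let $p_1^\pm$ and $p_2^\pm$ be the derivatives of $u^\pm$ at $v$ and $v'$, directed into the ring. Let $E^\pm$ be the energies of the arcs. By the Kirchhoff conditions, the fluxes of the tails are $N_k=p_k^++p_k^-$. With $\Delta=F(u_1)-F(u_2)$, we have
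\begin{equation}\label{slopes}
(p_1^\pm)^2-(p_2^\pm)^2=\Delta,\qquad N_k\,(p_k^+-p_k^-)=E^+-E^-,\quad k=1,2 .
\end{equation}
For $\phi_2^\pm$, the arcs are humps, $N_k>0$, and $u_1<u_2$.

In the unbalanced case $p_k^+>p_k^-$, so $N_1$ and $N_2$ have the same sign. By (\ref{angle}), $\theta$ gains more along $u^+$ than along $u^-$. Suppose that $N_k\le0$. Then $u_k>u_*$ and $p_k^-<0$, so $u^-$ dips below $u_*$ and gains an angle larger than $\pi$. The set $\{u>u_*\}$ is connected, because the index is one. So $u^+$ stays above $u_*$ and gains an angle less than $\pi$, a contradiction. Thus $N_k>0$ and $p_k^+>0$.

The derivative of an arc solves the linearized equation. Hence $u^+$ cannot have three critical points, and it is a hump. For the same reason, a nonconstant $u^-$ has at most one critical point on the closed arc. If $u_1=u_2$, then the tails are mirror images, $p_1^+=p_2^+$, and $p_1^-=p_2^-$, so $u$ is symmetric. From now on we assume $u_1<u_2$ and derive a contradiction.

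\emph{Step 2: the fluxes.} We claim that
\begin{equation}\label{flux}
N_1^2-N_2^2\ge\max\{4\Delta,0\}.
\end{equation}
Let $\Delta\ge0$, which means $u_1^2+u_2^2\ge1$. Then $u^+$ gains an angle of at most $\pi$. If $p_1^-\le0$, then $u^-$ passes through a minimum and gains at least $\pi$, which is impossible. So $p_1^->0$. By (\ref{slopes}) and the Cauchy--Schwarz inequality, $p_1^+p_1^-\ge|p_2^+p_2^-|+\Delta$. This gives (\ref{flux}).

Let $\Delta<0$. By Lemma \ref{lem-hump}, the stable arc $u^-$ is not a hump, so $p_2^-<0$. Then $u$ is unbalanced, and
$$
p_2^+-p_2^->p_1^++|p_1^-|\ge p_1^+-p_1^- .
$$
By (\ref{slopes}), $N_1>N_2$, and (\ref{flux}) holds again.

Reflect the left tail about the midpoint of the ring. Both tails are then decreasing solutions on $[v',\infty)$. Continue them to the left by (\ref{ode}), and let $t_1$ and $t_2$ be their parameters relative to the ring. Then $t_1>t_2>0$. Their ring energies are $E_k=\frac14N_k^2-F(u_k)=-G_2(t_k)$. Inequality (\ref{flux}) gives
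\begin{equation}\label{two}
G_2(t_1)\le G_2(t_2),\qquad G_1(t_2+\ell_1)\le G_1(t_1+\ell_1).
\end{equation}

\emph{Step 3: $G_2$ is strictly decreasing on $[t_1,\infty)$.} For $\phi_2^\pm$ the ring is long and $t_1+t_2=\ell_2$, so this is Lemma \ref{lem-long}(a). Assume that $u$ is unbalanced. For $E\ge E_{\min}:=\max_k(-F(u_k))$, let $T(E)$ be the length of the hump of energy $E$ from $u_1$ to $u_2$. Then $T(E^+)=\ell_2$ and $E_k<E^+$. We first show that
\begin{equation}\label{time}
T(E_k)\ge\ell_2\qquad\mbox{whenever } E_k\ge E_{\min}.
\end{equation}

Let $U$ denote the hump, with $U(0)=u_1$, and let $\xi=\partial_EU$. Then $\xi(0)=0$ and $T'=\xi(T)/|U'(T)|$. By Sturm's theorem, $\xi$ has at most one zero in $(0,T]$. So $T'<0$ exactly when the hump is unstable. If $T'=0$, then testing $\cL\,\partial_E^2U=12U\xi^2$ with $\xi$ gives $\partial_E^2U(T)<0$, and hence $T''<0$. Thus $T$ has no interior local minimum.

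If $\Delta\le0$, then $T$ is decreasing by Lemma \ref{lem-hump}, and (\ref{time}) follows. If $\Delta>0$ and $u^-$ is a hump, then $T(E^-)=\ell_2$ and $E^-\le E_k\le E^+$, which gives (\ref{time}). If $\Delta>0$ and $u^-$ is monotone, then $T(E_{\min})$ is the length of the slowest monotone arc from $u_1$ to $u_2$. So $T(E_{\min})\ge\ell_2$, and (\ref{time}) holds again.

By (\ref{two}), $E_1\ge E_2\ge-F(u_2)$, so $E_1\ge E_{\min}$. If $t_1\le\ell_2/2$, then $T(E_1)<2t_1\le\ell_2$, contrary to (\ref{time}). Hence $t_1>\ell_2/2$, and we are done if the ring is long.

Suppose that the ring is short. By Lemma \ref{lem-shape}, it suffices to find $t_3\in[\ell_2/2,t_1)$ with $G_2(t_3)\ge G_2(t_1)$. If $t_2\ge\ell_2/2$, take $t_3=t_2$. Otherwise take $t_3=\ell_2-t_2$. By (\ref{reflect}) and (\ref{two}),
$$
G_2(t_3)>G_2(t_2)\ge G_2(t_1).
$$
Suppose that $t_3>t_1$. Then some $t_4\in[t_1,t_3)$ has $G_2(t_4)=G_2(t_2)$. The solution with parameter $t_4$ has ring energy $E_2$. Its value at $v'$ is at most $u_1$, because the first tail is principal. So $E_2\ge E_{\min}$ and $T(E_2)\le t_4+t_2<\ell_2$, contrary to (\ref{time}). Hence $t_3<t_1$, as required.

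\emph{Step 4: the contradiction.} By the second inequality in (\ref{two}) and Lemma \ref{lem-long}(a), the link is short. By Lemma \ref{lem-shape}, $G_1$ increases on $[\ell_1/2,t_2+\ell_1]$. Together with (\ref{reflect}), this gives
\begin{equation}\label{linkmax}
G_1(t)<G_1(t_2+\ell_1),\qquad 0\le t<t_2+\ell_1 .
\end{equation}

Join the left tail to the average $\frac12(u^++u^-)$, and reflect the result about the midpoint of the ring. Since $f$ is concave, we obtain a positive function $\bar u$ on $[v,\infty)$ with $\bar u(v)=u_2$ and $(w\bar u')'\le wf(\bar u)$. By Lemma \ref{lem-principal}, there is a principal solution $\tilde u\le\bar u$ on $[v,\infty)$ with $\tilde u(v)=u_2$. Its parameter relative to the ring satisfies $\tilde t\ge t_1$. By Step 3, its ring energy has $\partial_zE\le0$. So $\tilde u'(v)\le0$ by (\ref{past}), which means $\tilde t\ge\ell_2$.

The right tail of $u$ is principal on $[v'+\ell_1,\infty)$. In the unbalanced case we know this already. For $\phi_2^\pm$, subtract from $u$ its reflection about the midpoint $c'$ of the link $[v',v'+\ell_1]$. The difference is odd about $c'$, and $u$ is unstable on every interval where it is positive. Since $n_0=1$, there is only one such interval. So the difference is negative on $(c',\infty)$, and $u$ is stable there by (\ref{compare}).

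The value of this principal solution at $v'+\ell_1=v+\ell$ is less than $u_2$. Comparing it with $\tilde u$ gives $\tilde t<t_2+\ell$, that is, $0\le\tilde t-\ell_2<t_2+\ell_1$. We now apply (\ref{vertex}) to $\tilde u$ at $v$ and to the right tail at $v'$. By (\ref{linkmax}), Step 3, and (\ref{two}),
$$
3F(u_2)=G_1(\tilde t-\ell_2)+4G_2(\tilde t)<G_1(t_2+\ell_1)+4G_2(t_2)=3F(u_2).
$$
This contradiction proves the symmetry.

\emph{Step 5: the frequency bound.} Let $u$ be unbalanced, so that $u_1=u_2$. We evaluate $y$ and $F$ at $u_1$. If $y\ge0$, then $p_1^-\ge0$, by the comparison of angles used in Step 2. So $p_1^+\le N_1$, and (\ref{apriori}) gives $(p_1^+)^2+y^2\le1$. If $y<0$, then $N_1\le2\sqrt F$. Also $p_1^-\ge-\sqrt F$, because an arc with a positive interior minimum has negative energy. Hence $(p_1^+)^2+y^2\le9F+y^2\le\frac94$.

In both cases (\ref{angle}) gives $(u^+)^2\le2$, so $1-6(u^+)^2\ge-11$. Since $u^+$ is unstable, $(\pi/\ell_2)^2<11$. This says that $\epsilon^2>1/11$.
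\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-gs}]
If $|\Lambda|\le\min\{1/11,\,2/L^2\}$, then $\ell_1,\ell_2<1.47$. Case (i) of Theorem \ref{thm-class} gives $n_0(\phi_1)=2$, so Theorem \ref{thm-sym} leaves only $\phi_2$. This state has $n_0=1$. By (\ref{apriori}), its rescaled profile satisfies $1-6u^2\ge-8$, so it is strictly stable on every semicircle. Hence $n(\phi_2)=1$.

From every point of $\Gamma$ there are two non-overlapping paths to infinity, so $\|\phi\|_\infty^2\le\|\phi\|_2\|\phi'\|_2$. Testing (\ref{statNLS}) with $\phi$, we obtain
$$
|\Lambda|\,Q=2\|\phi\|_4^4-\|\phi'\|_2^2\le2Q^{3/2}\|\phi'\|_2-\|\phi'\|_2^2\le Q^3 .
$$
Thus $|\Lambda|\le Q^2$, and the second statement follows from the first. If $|\Lambda|\ge25/\pi^2$, then $\ell_2\ge5$ and $n_0(\phi_2)=2$.
\end{proof}

\section{Discussions}

Outside a finite set of frequencies, all single-hump states are transverse homoclinic orbits of the discrete map of \cite{PS}. The Smale--Birkhoff theorem then provides infinitely many multi-hump states at each of the remaining negative frequencies. In the small-amplitude limit the splitting is expected to be exponentially small, and the proof never evaluates it. Its sign is fixed by the count (\ref{six}). In this limit, four of the six orbits are complex and only $\phi_1$ and $\phi_2$ are real. At large amplitude, all six are real.

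Three questions are not settled here. First, we show that the degenerate frequencies of $\phi_j$ form a finite subset of the window $1.47<\ell_j<5$, but not that there is only one for each $j$. Second, we do not prove that the unbalanced state in Theorem \ref{thm-sym} is unique. Third, Theorem \ref{thm-sym} reduces the ground state problem to three symmetric types, but we do not determine which of them has the least energy at intermediate masses. For large mass, that comparison is made in \cite{BMP}.

\end{document}
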